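# Solvable Many-Body Models of Goldfish Type with up to $k$-Body Forces: New Models and a Completeness Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge2$ we exhibit *solvable* $N$-body problems "of goldfish type" with at most $k$-body forces. The largest family has $2k^2+k+1$ arbitrary coupling constants. For $k=3$ it has 22 and contains the 19-parameter family of Bihun and Calogero. One of the new couplings makes the model impossible to linearize by a change of the dependent variables, yet it is still solved by algebraic operations. We prove that our list is *complete*. For $N\ge\max(k+1,2k-2)$, it contains every model of goldfish type with at most $k$-body forces that is solved by zeros of the members of a linear space of analytic functions. We also identify new *isochronous* cases, and an open set of real coupling constants for which the three-body model is *asymptotically isochronous*.

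*2020 Mathematics Subject Classification:* 70F10; 37J35; 37K10

## 1 Introduction

In 1978 Calogero [5] obtained solvable $N$-body problems by following the zeros of a monic polynomial

$$\psi(z,t)=\prod_{n=1}^N[z-z_n(t)]=z^N+\sum_{m=1}^Nc_m(t)z^{N-m}\tag{1.1}$$

that obeys a linear partial differential equation (PDE). The equation $\psi_{tt}=0$ gives the "goldfish" model

$$\ddot z_n=\sum_{m\ne n}\frac{2\dot z_n\dot z_m}{z_n-z_m}.\tag{1.2}$$

Second-order PDEs give a family with two-body forces and 10 coupling constants [6, 7]. Bihun and Calogero [3] admitted third derivatives. They found a family with three-body forces and 19 coupling constants, and called for a search for more general models.

Later work has mostly taken other directions. Any solvable evolution of the coefficients $c_m$ can be transferred to the zeros [4, 9, 10], also in the presence of a multiple zero [2], but the resulting forces generally couple all $N$ particles at once. The model (1.2) has been extended to infinitely many particles [15]. Demina and Kudryashov [12] studied the passage between particle systems and PDEs, and allowed the leading coefficient of the polynomial to depend on time. We know of no extension of the 19-parameter family that keeps the forces three-body, and of no result saying where the method ends.

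This paper provides both, for forces of every order. The construction uses a *non-monic* polynomial whose leading coefficient is driven by the following coefficients. The converse starts from an arbitrary linear space of analytic functions, and shows that polynomials, and our equations for them, are forced.

Several ingredients are known. Differential operators between spaces of polynomials are described in [13, 17], and the space $\mathcal P_N\oplus\mathcal P_{N-1}$ used below appears in Turbiner's work on $osp(2,2)$ [16]. The flatness of (1.2) in the coordinates $c_m$ is discussed in [1]. A three-parameter two-body subcase of our nonlinear models was found by Calogero [8] with a matrix method (see Remark 2.3).

Section 2 displays the models and states the results. Section 3 derives the equations of motion, and Section 4 proves completeness. Section 5 treats isochrony, and Section 6 lists open questions. Appendix A proves the identities and lemmas that we use.

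## 2 Main results

**Notation 2.1.** The coordinates $z_n(t)$, $n=1,\dots,N$, are complex and distinct, and dots denote time derivatives. We write $\partial=\partial/\partial z$, $\theta=z\partial$ and $(x)_r=x(x+1)\cdots(x+r-1)$. Differential operators have polynomial coefficients. The space of polynomials of degree at most $d$ is $\mathcal P_d$. For $\Psi\in\mathcal P_N$ we write

$$\Psi=\sum_{m=0}^Nq_mz^{N-m}=q_0\psi,\qquad c_m=q_m/q_0.\tag{2.1}$$

With $I$ running over the $r$-element subsets of $\{1,\dots,N\}\setminus\{n\}$, we set

$$S_{n,r}=\sum_I\prod_{m\in I}\frac1{z_n-z_m},\qquad T_{n,r}=\sum_I\Big(\dot z_n+\sum_{m\in I}\dot z_m\Big)\prod_{m\in I}\frac1{z_n-z_m}.\tag{2.2}$$

Thus $S_{n,0}=1$ and $T_{n,0}=\dot z_n$, and both sums vanish for $r\ge N$.

A system is *of goldfish type* if it has the form

$$\ddot z_n=\sum_{m\ne n}\frac{2\dot z_n\dot z_m}{z_n-z_m}+\sum_{m=1}^N\mu_{nm}(\underline z)\dot z_m+\nu_n(\underline z),\tag{2.3}$$

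with $\mu_{nm},\nu_n$ holomorphic on a product of disjoint discs $\Delta_1\times\dots\times\Delta_N$. No symmetry among the particles is assumed. The system has *at most $k$-body forces* if the $n$th right-hand side is a sum of terms, each involving particle $n$ and at most $k-1$ others.

### The three-body model

The equations of motion are

$$\begin{aligned}\ddot z_n+[u_0(z_n)+2\gamma]\dot z_n={}&v_1(z_n)+\gamma u_1(z_n)+\sum_{m\ne n}\frac{2\dot z_n\dot z_m-u_1(z_n)(\dot z_n+\dot z_m)+2v_2(z_n)+2\gamma u_2(z_n)}{z_n-z_m}\\&+\sum_{\ell,m\ne n;\ \ell\ne m}\frac{3v_3(z_n)-u_2(z_n)(\dot z_n+\dot z_\ell+\dot z_m)}{(z_n-z_\ell)(z_n-z_m)},\qquad\gamma=-a\sum_{m=1}^Nz_m,\end{aligned}\tag{2.4}$$

where

$$\begin{aligned}
u_2={}&G_0+G_1z+G_2z^2+G_3z^3+G_4z^4,\\
u_1={}&D_0+D_1z+D_2z^2-2(N-2)G_4z^3,\\
u_0={}&E-[a+(N-1)D_2+(N-1)(N-2)G_3]z+(N-1)(N-2)G_4z^2,\\
v_3={}&F_0+F_1z+F_2z^2+F_3z^3+F_4z^4+F_5z^5+aG_4z^6,\\
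v_2={}&A_0+A_1z+A_2z^2+A_3z^3+[a\kappa_1-3(N-2)F_5]z^4-(3N-8)aG_4z^5,\\
v_1={}&B_0+B_1z+\{a\kappa_0-(N-1)[2A_3+3(N-2)F_4]\}z^2\\
&+[3(N-1)(N-2)F_5-(2N-3)a\kappa_1]z^3+(N-3)(3N-4)aG_4z^4,\\
\kappa_0={}&E+ND_1+N(N-1)G_2,\qquad\kappa_1=D_2+2(N-1)G_3-a.
\end{aligned}\tag{2.5}$$

The 22 constants $A_i,B_i,D_i,E,F_i,G_i,a$ are arbitrary. For $a=F_5=G_4=0$ this is equation (2.1) of [3], with the same names for the other 19 constants.

### The models with $k$-body forces

Let $1\le j\le k/2$. Choose constants $a_1,\dots,a_j$ and put

$$\mathcal A=\sum_{i}\frac{a_i}{i!}(-z)^i(\theta-N)_i,\qquad\gamma=\sum_ia_ic_i.\tag{2.6}$$

Choose also

- an operator $\mathcal B$ of order at most $k-j$ that maps $\mathcal P_{N-1}$ into itself;
- an operator $\mathcal C$ of order at most $k$ that maps $\mathcal P_N$ into $\mathcal P_{N-1}$.

Lemma A.2 gives explicit bases for these two spaces of operators. Define polynomials $u_r,v_r$ by

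$$\mathcal U=-\mathcal A-\mathcal B=\sum_ru_r(z)\partial^r,\qquad\mathcal V=\mathcal B\mathcal A-\mathcal C=\sum_rv_r(z)\partial^r.\tag{2.7}$$

The family $\mathbb F(k,j)$ consists of the systems

$$\ddot z_n=\sum_{m\ne n}\frac{2\dot z_n\dot z_m}{z_n-z_m}-2\gamma\dot z_n-\sum_{r\ge0}r!\,u_r(z_n)T_{n,r}+\sum_{r\ge1}r!\,[v_r(z_n)+\gamma u_r(z_n)]S_{n,r-1}.\tag{2.8}$$

**Theorem 2.1.** *Let $k\ge2$ and $N\ge k+1$. The systems in $\mathbb F(k,j)$ are of goldfish type and have at most $k$-body forces. They depend on*

$$j+(k-j+1)^2+k(k+1)$$

*coupling constants, and different values of these give different systems. The family $\mathbb F(3,1)$ is (2.4).*

*The solution $z_1(t),\dots,z_N(t)$ consists of the zeros of $\Psi(z,t)$, where $(\Psi,\Phi)\in\mathcal P_N\oplus\mathcal P_{N-1}$ solves the linear system*

$$\Psi_t=\mathcal A\Psi+\Phi,\qquad\Phi_t=\mathcal C\Psi+\mathcal B\Phi,\tag{2.9}$$

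*with initial data*

$$\Psi=\psi,\qquad\Phi=\psi_t+\gamma\psi-\mathcal A\psi\qquad\text{at }t=0.\tag{2.10}$$

We denote by $M$ the constant matrix of (2.9), which has size $2N+1$. Solving the model amounts to computing $\exp(tM)$ and the zeros of one polynomial.

### Completeness

Call a system (2.3) *linearly generated* if there are

- a disc $J$ in the $t$-plane,
- a finite-dimensional linear space $W$ of holomorphic functions $\Psi(z,t)$ on $(\Delta_1\cup\dots\cup\Delta_N)\times J$, and
- an open subset $W^\circ\subset W$,

with the following properties. For $\Psi\in W^\circ$ and $t\in J$, the function $\Psi(\cdot,t)$ has exactly one zero $z_n(t)$ in each $\Delta_n$, and this zero is simple. These zeros solve (2.3), and they realize a nonempty open set of initial positions and velocities. The discs may be as small as we like.

The functions in $W$ need not be polynomials. They may solve a linear equation of any order, with arbitrary time-dependent coefficients, and this equation need not be differential.

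**Theorem 2.2.** *Let $k\ge2$ and $N\ge\max(k+1,2k-2)$. A system of goldfish type with at most $k$-body forces is linearly generated if and only if it belongs to $\mathbb F(k,j)$ for some $j$ with $1\le j\le k/2$.*

*In particular, for every $N\ge4$, the linearly generated systems with at most three-body forces are exactly (2.4).*

A second maximality statement makes no reference to zeros. Suppose that all members of a family are obtained from linear systems of a fixed size through one submersion that does not depend on the couplings. Their vector fields then generate a finite-dimensional Lie algebra, namely a quotient of an algebra of linear fields. The next theorem covers all such extensions of the family of [3].

**Theorem 2.3.** *Let $k$ and $N$ be as in Theorem 2.2. Let $\mathfrak g$ be a finite-dimensional Lie algebra of holomorphic vector fields on a connected open set of points $(\underline z,\underline w)\in\mathbb C^{2N}$ with distinct $z_n$. Assume that $\mathfrak g$ contains the fields of those models (2.4), written with $\underline w=\dot{\underline z}$, in which only $B_0,B_1,D_0,D_1,D_2,E$ may be nonzero.*

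*Suppose that the $\underline z$-components of the integral curves of some $X\in\mathfrak g$ solve a system of goldfish type with at most $k$-body forces, and realize an open set of its initial data. Then that system belongs to one of the families $\mathbb F(k,j)$.*

**Remark 2.1.** The largest family is $\mathbb F(k,1)$. Its numbers of coupling constants compare as follows with the earlier families.

| | $k=2$ | $k=3$ | $k=4$ | general $k$ |
|---|---|---|---|---|
| families of [6] and [3] | 10 | 19 | – | – |
| $\mathbb F(k,1)$ with $\gamma=0$ | 10 | 21 | 36 | $2k^2+k$ |
| $\mathbb F(k,1)$ | 11 | 22 | 37 | $2k^2+k+1$ |

**Remark 2.2.** If $\gamma\not\equiv0$, no change of variables $\underline x=\underline x(\underline z,t)$ turns (2.8) into a linear system, even a nonautonomous one. This is proven at the end of Section 3.

**Remark 2.3.** Model (i) of [8] has the pair force $2[\dot z_n+p(z_n)][\dot z_m+p(z_m)]/(z_n-z_m)$, with $p$ a monic quadratic polynomial. It is a subcase of (2.4) with $a=-1$, $u_1=-2p$, $v_2=p^2$ and $u_2=v_3=0$.

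Model (ii) of [8], also solved by a matrix method, is not in our list. Its coefficient of $\dot z_n$ would require $a=-1/2$, $D_2=-1$ and $a+(N-1)D_2=-(N+1)$, which are incompatible. So Theorems 2.2 and 2.3 delimit two methods of solution, and do not exclude solvability by other means.

## 3 Derivation of the equations of motion

We first drop the restrictions on the orders. Let $a_1,\dots,a_N$ be arbitrary, and let $\mathcal B:\mathcal P_{N-1}\to\mathcal P_{N-1}$ and $\mathcal C:\mathcal P_N\to\mathcal P_{N-1}$ be arbitrary linear maps.

A linear map from $\mathcal P_d$ to the polynomials is represented by a unique differential operator of order at most $d$, whose coefficients are found successively from the images of $1,z,\dots,z^d$. We identify $\mathcal B$ and $\mathcal C$ with these operators. The corresponding system (2.8) is called an *unrestricted model*.

**Solution of the unrestricted models.** The $i$th term of $\mathcal A$ sends $z^{N-m}$ to $a_i\binom miz^{N-m+i}$. Hence $\mathcal A$ preserves $\mathcal P_N$, and the coefficient of $z^N$ in $\mathcal A\Psi$ is $\sum_ia_iq_i$. The first equation in (2.9) therefore gives $\dot q_0=\gamma q_0$. Eliminating $\Phi$ gives

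$$\Psi_{tt}+\mathcal U\Psi_t+\mathcal V\Psi=0.\tag{3.1}$$

Substitute $\Psi=q_0\psi$ and evaluate at $z=z_n$, where $\psi$ vanishes:

$$\psi_{tt}+2\gamma\psi_t+\mathcal U\psi_t+(\mathcal V+\gamma\,\mathcal U)\psi=0.$$

After division by $\psi_z(z_n)$, Lemma A.1 turns this into (2.8). The polynomial $\Phi$ in (2.10) lies in $\mathcal P_{N-1}$, and (2.10) reproduces the prescribed positions and velocities. This solves the initial-value problem for as long as $q_0\ne0$ and the zeros stay distinct. It also shows that every unrestricted model is linearly generated.

**Order of the forces.** In $\mathbb F(k,j)$ the operators $\mathcal U$ and $\mathcal V$ have orders at most $k-j$ and $k$. Each term of $\gamma$ involves at most $j$ particles. Each term of $S_{n,r}$ or $T_{n,r}$ involves $r$ particles besides $n$. So each term of (2.8) involves at most $k-1$ particles besides $n$.

**Independence of the couplings.** In the notation (2.3),

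$$\mu_{nn}=-2\gamma-\sum_{r\ge0}r!\,u_r(z_n)S_{n,r},\qquad\nu_n=\sum_{r\ge1}r!\,[v_r(z_n)+\gamma u_r(z_n)]S_{n,r-1}.\tag{3.2}$$

Fix $n$ and use $z_n$ and $y_m=z_n-z_m$, $m\ne n$, as independent variables. Then (3.2) are Laurent polynomials in the $y_m$. The sum $S_{n,r}$ contains only nonpositive powers, while $\gamma$ is a polynomial of degree at most one in each $y_m$.

Thus the terms of $\mu_{nn}$ with positive powers determine $\gamma$ up to a function of $z_n$. Using two values of $n$, and the absence of a constant term in $\gamma$, we see that *the forces determine $\gamma$*.

In $\mathbb F(k,j)$, formulas (3.2) then determine $\mathcal U$, hence $\mathcal B$, and all $v_r$ with $r\ge1$. This determines $\mathcal C$ up to multiplication by a polynomial, and no nonzero multiplication maps $\mathcal P_N$ into $\mathcal P_{N-1}$. By Lemma A.2, $\mathcal B$ has $(k-j+1)^2$ parameters and $\mathcal C$ has $k(k+1)$.

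**The case $k=3$.** Here $j=1$ and $\mathcal A=az-az(\theta-N+1)$, with $a=a_1$. The operator $\mathcal B$ preserves $\mathcal P_{N-1}$ exactly when $\mathcal U+az$ does. By Lemma A.2 this gives the polynomials $u_r$ in (2.5), and

$$\mathcal Uz^N\equiv\kappa_0z^N+\kappa_1z^{N+1}+2G_4z^{N+2}\pmod{\mathcal P_{N-1}}.$$

We have $\mathcal Az^m=a(N-m)z^{m+1}$. The condition on $\mathcal C=\mathcal B\mathcal A-\mathcal V$ therefore says that $\mathcal Vz^m\in\mathcal P_{N-1}$ for $m\le N$, $m\ne N-1$, and that $\mathcal Vz^{N-1}+a\,\mathcal Uz^N\in\mathcal P_{N-1}$. One solution is

$$a\kappa_0z(\theta-N)+a\kappa_1z^2(\theta-N)(\theta-N+2)+aG_4z^3(\theta-N)(\theta-N+2)(\theta-N+3).$$

The general solution is obtained by adding an operator of order at most 3 from $\mathcal P_N$ to $\mathcal P_{N-1}$. These operators form a 12-dimensional space, spanned by the 11 attached to $A_i,B_i,F_0,\dots,F_4$ in [3] and by $z^2(\theta-N)_3$, which we attach to $F_5$.

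Expanding in powers of $\partial$ gives $v_1,v_2,v_3$ in (2.5). The polynomial $v_0$ does not enter the forces, and is fixed by $\mathcal Vz^N\in\mathcal P_{N-1}$. Theorem 2.1 is proven. ∎

**Proof of Remark 2.2.** By Lemma A.1, the accelerations $\ddot c_m$ of any system (2.3) are affine in $\dot{\underline c}$. If $\underline x(\underline c,t)$ obeys a linear system, the terms quadratic in $\dot{\underline c}$ show that $\underline x$ is affine in $\underline c$. Hence $\underline c$ itself obeys a linear system, possibly inhomogeneous. Lemma A.1 then gives a coefficient $\mu_{nn}$ with no positive powers of the $y_m$, so $\gamma\equiv0$. ∎

## 4 Completeness

Theorem 2.2 follows from Theorem 2.1 and the next two propositions. The first makes no assumption on the order of the forces.

**Proposition 4.1.** *For $N\ge2$, every linearly generated system of goldfish type is an unrestricted model.*

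*Proof.* By Sard's theorem we may shrink $W^\circ$ and $J$ so that $\Psi\mapsto(\underline z(t),\dot{\underline z}(t))$ is a submersion on $W^\circ$ for every $t\in J$. Differentiating $\Psi(z_n(t),t)=0$ gives, at $z=z_n$,

$$\dot z_n=-\frac{\Psi_t}{\Psi_z},\qquad\ddot z_n=-\frac{\Psi_{tt}+2\dot z_n\Psi_{zt}+\dot z_n^2\Psi_{zz}}{\Psi_z}.\tag{4.1}$$

*Step 1: the slopes at the zeros are proportional.* Fix $t$ and positions $\underline z$ attained at that time. Let $Z\subset W$ be the subspace of functions vanishing at all the points $(z_n,t)$. It has codimension $N$.

Consider the nonzero linear forms $\alpha_n=\Psi_z(z_n,t)$ on $Z$. The velocities $w_n=-\Psi_t(z_n,t)/\alpha_n$ are algebraically independent rational functions on $Z$. By (4.1), equation (2.3) is an identity between rational functions on $Z$, whose left-hand side has poles only on $\alpha_n=0$.

Suppose that $\alpha_n$ and $\alpha_m$ are not proportional. Let $L$ be the set of indices $\ell$ with $\alpha_\ell$ proportional to $\alpha_m$. Write $w_n=\beta_n/\alpha_n$, and $w_\ell=\beta_\ell/\alpha_m$ for $\ell\in L$. The forms $\alpha_m$ and $\beta_\ell$, $\ell\in L$, are linearly independent, because the $w_\ell$ are algebraically independent.

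The $n$th equation has no pole on $\alpha_m=0$. Hence on this hyperplane

$$\beta_nX+\alpha_nY=0,\qquad X=\sum_{\ell\in L}\frac{2\beta_\ell}{z_n-z_\ell},\qquad Y=\sum_{\ell\in L}\mu_{n\ell}\beta_\ell.$$

Neither $X$ nor $\alpha_n$ vanishes identically there. By unique factorization, either $X$ or $\beta_n$ is a multiple of $\alpha_n$ on the hyperplane.

In the first case $\alpha_n$ and $\beta_n$ both lie in the span of $\alpha_m$ and the $\beta_\ell$. Then $w_n$ is a function of the $w_\ell$, which is impossible. So $\beta_n$ is a combination of $\alpha_n$ and $\alpha_m$, and $w_n$ is a function of $\alpha_m/\alpha_n$. Exchanging $n$ and $m$, so is $w_m$. This contradicts their independence, so all the $\alpha_n$ are proportional.

*Step 2: at a fixed time the functions span $N+1$ dimensions.* Let $K(\underline z)\subset Z$ be the common kernel of the $\alpha_n$. It has codimension $N+1$ in $W$ and depends holomorphically on $\underline z$.

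Take a local holomorphic section $\eta\in K(\underline z)$, and let $\eta'$ be its derivative with respect to the parameter $z_m$. Differentiating $\eta(z_n,t)=0$ shows that $\eta'\in Z$, since $\eta_z(z_m,t)=0$. Differentiating $\eta_z(z_n,t)=0$ for one $n\ne m$ gives $\alpha_n(\eta')=0$. Thus $\eta'\in K(\underline z)$, so $K(\underline z)$ is locally constant.

Its elements therefore vanish on an open subset of each $\Delta_n$, and

$$K(\underline z)=K^t:=\{\eta\in W:\eta(\cdot,t)\equiv0\}.$$

Consequently $W^t=\{\Psi(\cdot,t):\Psi\in W\}$ has dimension $N+1$.

*Step 3: reduction to polynomials.* Let $H=\{\eta_t(\cdot,t):\eta\in K^t\}$. The spaces $K^s$ have constant dimension, so any $\eta\in K^t$ extends to a holomorphic family $\eta^s\in K^s$. Differentiating $\eta^s(\cdot,s)=0$ at $s=t$ shows that $H\subset W^t$.

Take $\Psi\in W^\circ$ and $\eta\in K^t$, and put $\chi=\eta_t(\cdot,t)$. At time $t$, the function $\Psi+s\eta$ gives the same positions as $\Psi$. It gives the velocities $\dot z_n+s\xi_n$, where $\xi_n=-\chi(z_n)/\Psi_z(z_n,t)$. Since $Z=\mathbb C\Psi\oplus K^t$, the submersion property shows that $\chi\mapsto\underline\xi$ maps $H$ onto $\mathbb C^N$.

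Comparing the coefficients of $s^2$ in (2.3), by means of (4.1), gives

$$-\frac{2\xi_n\chi_z+\xi_n^2\Psi_{zz}}{\Psi_z}\bigg|_{z=z_n}=\sum_{m\ne n}\frac{2\xi_n\xi_m}{z_n-z_m}.\tag{4.2}$$

Now $\xi_n$ and the left-hand side of (4.2) are the first and second $s$-derivatives, at $s=0$, of the $n$th zero of $\Psi(\cdot,t)+s\chi$. For $f$ in the image of $W^\circ$ in $W^t$, let $\Pi(f)$ be the monic polynomial with the same $N$ zeros as $f$. By (4.2) and Lemma A.1,

$$\frac{d^2}{ds^2}\Pi(f+s\chi)\Big|_{s=0}=0\qquad\text{for all such }f\text{ and all }\chi\in H.\tag{4.3}$$

Fix $\Psi^0\in W^\circ$ and put $f^0=\Psi^0(\cdot,t)$. Choose a subspace $H'\subset H$ on which $\chi\mapsto\underline\xi$, computed at $\Psi^0$, is bijective. Then $W^t=\mathbb Cf^0\oplus H'$.

By (4.3), $\Pi$ is affine on $f^0+H'$ near $f^0$, and its differential there is injective. It therefore extends to a linear isomorphism $\Lambda:W^t\to\mathcal P_N$ such that $f$ and $\Lambda f$ have the same zeros for $f$ near $f^0$.

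For $\zeta$ near a zero of $f^0$, the form $f\mapsto f(\zeta)$ thus vanishes on an open subset of the hyperplane $(\Lambda f)(\zeta)=0$. Hence $f(\zeta)=\rho(\zeta,t)(\Lambda f)(\zeta)$, where

$$\rho(z,t)=\Psi^0(z,t)\Big/\prod_n[z-z^0_n(t)]$$

and the $z_n^0(t)$ are the zeros of $\Psi^0$. The identity extends analytically to all $\zeta$ in the discs. The function $\rho$ is holomorphic and has no zeros. Dividing all of $W$ by $\rho$, we may assume that $W^t=\mathcal P_N$ for every $t$.

*Step 4: the linear system.* Now $\Pi(f)$ is $f$ divided by its coefficient of $z^N$. Equation (4.3) forces that coefficient to vanish for every $\chi\in H$. Since $\dim H\ge N$, we get $H=\mathcal P_{N-1}$.

It follows that, throughout $W$,

$$\dot q_0=\sum_{i=0}^Na_i(t)q_i$$

with holomorphic $a_i(t)$. This is the only linear relation between $\Psi$ and $\Psi_t$ at time $t$. Multiplying $W$ by $\exp(-\int a_0\,dt)$, we make $a_0=0$.

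Suppose that $\eta\in W$ has $\eta=\eta_t=0$ at time $t$. Adding a small multiple of $\eta$ to $\Psi$ changes neither positions nor velocities, hence not the accelerations. By (4.1), $\eta_{tt}$ vanishes at $z_n$ for an open set of positions, so it is zero at time $t$. Thus, at each time, $\Psi_{tt}$ is a linear function of $\Psi\in\mathcal P_N$ and $\Psi_t-\dot q_0z^N\in\mathcal P_{N-1}$.

The computation of Section 3 now gives the first formula in (3.2), with $\gamma=\sum_ia_i(t)c_i$ and with polynomials $u_r$ that may depend on $t$. The functions $\mu_{nn}$ do not depend on $t$, and they determine $\gamma$. So the $a_i$ are constants.

Define $\mathcal A$ by (2.6). Then $\Phi=\Psi_t-\mathcal A\Psi$ lies in $\mathcal P_{N-1}$ for all $t$. At one fixed time, $(\Psi,\Phi)$ ranges over all of $\mathcal P_N\oplus\mathcal P_{N-1}$, and $\Phi_t\in\mathcal P_{N-1}$ is a linear function of it, say $\mathcal C\Psi+\mathcal B\Phi$. By Section 3 the accelerations at that time are given by (2.8). Since (2.3) is autonomous and analytic, it coincides with (2.8). ∎

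**Proposition 4.2.** *Let $k\ge2$ and $N\ge\max(k+1,2k-2)$. An unrestricted model with at most $k$-body forces belongs to some $\mathbb F(k,j)$.*

*Proof.* The $n$th force is annihilated by $\partial_{z_{m_1}}\cdots\partial_{z_{m_k}}$ for any $k$ distinct indices different from $n$. Hence no monomial containing $k$ or more of the variables $y_m$ occurs in (3.2).

Let $j$ be the largest index with $a_j\ne0$, with $j=0$ if there is none. For $1\le j\le N-1$, the part of $\gamma$ of highest degree in $\underline y$ is $a_j$ times the $j$th elementary symmetric polynomial. For $j=N$, the product of all the $y_m$ occurs in $\gamma$.

Since $N-1\ge k$, the formula for $\mu_{nn}$ gives $j\le k-1$ and $u_r=0$ for $k\le r\le N-1$. So $\mathcal A$, $\mathcal U$ and $\mathcal B$ have order at most $k-1$. Let $h$ be the order of $\mathcal U$, with $h=0$ if $\mathcal U=0$.

The operator $\mathcal V$ has order at most $N$, because $2k-2\le N$. In $\nu_n$, a monomial with $k$ or more negative exponents can come only from the terms $v_rS_{n,r-1}$. Hence $\mathcal V$ has order at most $k$.

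Suppose that $j,h\ge1$. Since $j+h-1\le2k-3\le N-1$, there is a monomial with $j$ exponents $+1$ and $h-1$ exponents $-1$. Its coefficient in $\nu_n$ is $h!\,a_ju_h(z_n)\ne0$. Therefore

$$j+h\le k.$$

This inequality also holds when $j$ or $h$ is zero.

We claim that $2j\le k$. This is clear if $h\ge j$. If $h<j$, then $\mathcal B=-\mathcal U-\mathcal A$ has order $j$. The leading coefficients of $\mathcal A$ and $\mathcal B$ are then nonzero multiples of $z^{2j}$. If $2j>k$, the operator $\mathcal C=\mathcal B\mathcal A-\mathcal V$ has order $2j\le N$ and a leading coefficient of degree $4j$. Lemma A.2 allows degree at most $4j-1$, so the claim holds.

Thus $\mathcal B$ has order at most $\max(h,j)\le k-j$, and $\mathcal C$ has order at most $k$. For $j\ge1$ the model lies in $\mathbb F(k,j)$. For $j=0$ it lies in $\mathbb F(k,1)$, with $a_1=0$. ∎

**Proof of Theorem 2.3.** Use as local coordinates the coefficients of $\psi$ and of $\phi=-\psi\sum_mw_m/(z-z_m)$. They identify phase space locally with the hyperplane $q_0=1$ of $\mathcal P_N\oplus\mathcal P_{N-1}$. Affine vector fields on it correspond to linear maps with values in $\mathcal P_{N-1}\oplus\mathcal P_{N-1}$, and brackets correspond, up to sign, to commutators.

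By (2.9) with $\mathcal A=0$, the algebra $\mathfrak g$ contains the maps

$$R(\Psi,\Phi)=(\Phi,0),\qquad\hat{\mathcal B}(\Psi,\Phi)=(0,\mathcal B\Phi),\qquad\hat{\mathcal C}(\Psi,\Phi)=(0,\mathcal C\Psi),$$

for $\mathcal B\in\{1,\partial,\theta,z(\theta-N+1)\}$ and $\mathcal C\in\{\partial,\theta-N\}$.

These four operators $\mathcal B$ act irreducibly on $\mathcal P_{N-1}$. By Burnside's theorem their products span all its endomorphisms. The two operators $\mathcal C$ have no common kernel in $\mathcal P_N$. Since $[\hat{\mathcal B},\hat{\mathcal C}]=\widehat{\mathcal B\mathcal C}$, the algebra $\mathfrak g$ contains $\hat{\mathcal C}$ for *every* linear map $\mathcal C:\mathcal P_N\to\mathcal P_{N-1}$.

Next, $[R,\hat{\mathcal C}](\Psi,\Phi)=(\mathcal C\Psi,-\mathcal C\Phi)$. Its commutator with $\hat{\mathcal B}$ is the map $(0,-[\mathcal C,\mathcal B]\Phi)$. So the $\mathcal B$ with $\hat{\mathcal B}\in\mathfrak g$ form an ideal of $\mathfrak{gl}(\mathcal P_{N-1})$. This ideal contains the identity and a nonscalar element, so it is the whole algebra.

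It follows that $\mathfrak g$ also contains all maps $(\mathcal C\Psi,0)$, and all maps $[R,\hat{\mathcal B}]=(\mathcal B\Phi,0)$. Hence it contains every affine field.

By Lemma A.3, $X$ is the projectivization of a linear field on $\mathcal P_N\oplus\mathcal P_{N-1}$. The $z_n(t)$ are the zeros of the first component of the solutions of that linear system. The model is thus linearly generated, and Theorem 2.2 applies. ∎

## 5 Isochronous and asymptotically isochronous cases

Here $t$ is real. We discard the initial data that lead to a collision or to $q_0=0$. They form a set of measure zero, being swept out by a complex hypersurface under the flow.

We call a model *isochronous* with period $T$ if the unordered set $\{z_n(t)\}$ is $T$-periodic for an open set of initial data. The individual coordinates may be permuted after each period, so their period may be an integer multiple of $T$ [14].

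**Proposition 5.1.** *The model (2.8) is isochronous with period $T$ if and only if $M$ is diagonalizable and all differences of its eigenvalues lie in $(2\pi i/T)\mathbb Z$. All its nonsingular solutions are then periodic.*

*Proof.* By (2.10), positions and velocities determine $(\Psi,\Phi)$ up to a scalar factor. Isochrony therefore means that an open set of vectors consists of eigenvectors of $\exp(TM)$. This holds exactly when $\exp(TM)$ is scalar, which is the stated condition. ∎

Consider now (2.4) with

$$A_0=A_1=B_0=D_0=F_0=F_1=F_2=G_0=G_1=0.\tag{5.1}$$

No term of $\mathcal A$, $\mathcal B$ or $\mathcal C$ then lowers the degree, and $\mathcal A$ raises it. So $M$ is block triangular. Its eigenvalues are $0$ and the roots $\lambda_m^{(\pm)}$, $m=1,\dots,N$, of

$$\lambda^2+[E+(N-m)D_1+(N-m)(N-m-1)G_2]\lambda+Q(N-m)-Q(N)=0,\tag{5.2}$$

where $Q(s)=B_1s+A_2s(s-1)+F_3s(s-1)(s-2)$. These are the exponents found in [3], and they do not depend on the three new couplings.

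As functions of $m$, the coefficient of $\lambda$ in (5.2) is an arbitrary quadratic, and the constant term is an arbitrary cubic vanishing at $m=0$. We can therefore arrange that

$$\lambda_m^{(+)}=i\omega pm,\qquad\lambda_m^{(-)}=i\omega(r_0+r_1m+r_2m^2),$$

with $\omega>0$ and integers $p,r_0,r_1,r_2$ making these $2N$ numbers distinct and nonzero. The model is then isochronous with period $2\pi/\omega$ for *all* values of the seven couplings $A_3,D_2,F_4,G_3,F_5,G_4,a$.

The coupling $a$ also produces behavior that the 19-parameter family cannot have. Say that a model is *asymptotically isochronous* if, for almost all complex initial data, $\psi(\cdot,t)$ approaches a nonconstant periodic monic polynomial as $t\to\infty$, with a period independent of the data.

**Proposition 5.2.** *For every $N\ge4$, the model (2.4) is asymptotically isochronous on a nonempty open subset of the space $\mathbb R^{22}$ of real couplings. When $a=0$, asymptotic isochrony can occur only on a proper algebraic subset of the remaining space $\mathbb R^{21}$.*

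*Proof.* Take $a=1$, $E=4N-6$, $D_1=-4$, $B_1=-4N$, and all other couplings zero. By (5.2), the nonzero eigenvalues of $M$ are

$$3-2m\pm i\sqrt{4Nm-(2m-3)^2},\qquad m=1,\dots,N.$$

The pair $\lambda_\pm=1\pm i\sqrt{4N-1}$ is simple, and its real part exceeds that of every other eigenvalue. Its eigenvectors have first components $\Psi_\pm=z^{N-1}(1+z/\lambda_\pm)$. These are complex conjugate, linearly independent and of degree $N$.

All these properties persist for nearby real couplings. Write the dominant pair there as $\sigma\pm i\Omega$. Then

$$e^{-\sigma t}\Psi=b_+e^{i\Omega t}\Psi_++b_-e^{-i\Omega t}\Psi_-+O(e^{-\varepsilon t})$$

for some $\varepsilon>0$. For almost all data, $b_+b_-\ne0$ and $|b_+|\ne|b_-|$. The leading coefficient of the main term then stays away from zero. Dividing by it shows that $\psi$ approaches, exponentially fast, a nonconstant monic polynomial of period $\pi/\Omega$.

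If $a=0$, then $q_0$ is constant and the $c_m(t)$ are exponential polynomials. They can approach a nonconstant periodic limit only if the restriction of $M$ to $q_0=0$ has a nonzero imaginary eigenvalue. For real couplings, its characteristic polynomial $P(\lambda)$ then has a common root with $P(-\lambda)$, so their resultant vanishes.

This resultant is a polynomial in the couplings. It is nonzero for $E=1$, $B_1=-1$ and all other couplings zero, since every root of $P$ then has real part $-1/2$. ∎

## 6 Outlook

Three questions remain open.

1. For $k\ge4$, Proposition 4.2 does not cover the range $k+1\le N<2k-2$, where further cancellations might occur.
2. We have kept the terms quadratic in the velocities as in (1.2). One would like to classify the linearly generated few-body models without this restriction.
3. Models solved only on constrained initial data [11], or by other mechanisms as in Remark 2.3, lie outside Theorem 2.2. Their extensions to three-body forces deserve study.

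## A Appendix: identities and auxiliary lemmas

The first lemma extends to all orders the identities used in [3, 7].

**Lemma A.1.** *For the polynomial (1.1), at $z=z_n$,*

$$\frac{\partial^r\psi}{\psi_z}=r!\,S_{n,r-1}\quad(r\ge1),\qquad\frac{\partial^r\psi_t}{\psi_z}=-r!\,T_{n,r}\quad(r\ge0),\qquad\frac{\psi_{tt}}{\psi_z}=-\ddot z_n+\sum_{m\ne n}\frac{2\dot z_n\dot z_m}{z_n-z_m}.$$

*Proof.* Put $x_m=1/(z_n-z_m)$. Then

$$\frac{\psi(z_n+s)}{\psi_z(z_n)}=s\prod_{m\ne n}(1+sx_m),\qquad\frac{\psi_t(z_n+s)}{\psi_z(z_n)}=-\Big[\dot z_n+\sum_{m\ne n}\frac{sx_m\dot z_m}{1+sx_m}\Big]\prod_{m\ne n}(1+sx_m).$$

The coefficients of $s^r$ give the first two identities. Inserting them in (4.1), written for $\psi$, gives the third. ∎

The next lemma is a form of known results [13, 17]. We use it with $(d,\delta)=(N-1,0)$ for $\mathcal B$, and with $(d,\delta)=(N,1)$ for $\mathcal C$.

**Lemma A.2.** *Let $\delta\in\{0,1\}$ and $r\le d$. The operators of order at most $r$ that map $\mathcal P_d$ into $\mathcal P_{d-\delta}$ have the basis*

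$$L_{p,s}=z^{s-e}\partial^{p-e}(\theta-d)_e,\qquad e=\max(0,s-p+\delta),\qquad0\le p\le r,\quad0\le s\le2p-\delta.$$

*The leading term of $L_{p,s}$ is $z^s\partial^p$. The dimension is $(r+1)^2$ for $\delta=0$, and $r(r+1)$ for $\delta=1$.*

*Proof.* The operator $L_{p,s}$ shifts degrees by $s-p$ and annihilates $z^m$ for $d-e<m\le d$. So it has the required mapping property. The leading terms show that these operators are independent.

Conversely, split a given operator into parts that shift degrees by a fixed amount. Each part has the mapping property. A part with leading term $z^s\partial^p$ acts by $z^m\mapsto g(m)z^{m+s-p}$, where $g$ is a polynomial of degree $p\le d$.

This polynomial must vanish at all $m\in\{0,\dots,d\}$ with $m>d-(s-p+\delta)$. Counting its zeros gives $s-p+\delta\le p$. Subtract a multiple of $L_{p,s}$ and use induction on the order. ∎

The last lemma is classical in Lie's theory of transformation groups. We include a proof.

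**Lemma A.3.** *Let $d\ge2$. Let $\mathfrak g$ be a finite-dimensional Lie algebra of holomorphic vector fields on a connected open subset of $\mathbb C^d$, containing all affine fields. Then each element of $\mathfrak g$ is an affine field plus $l(x)\mathcal E$, where $l$ is a linear form and $\mathcal E=\sum_ix_i\partial_i$. Equivalently, it is the projectivization of a linear field on $\mathbb C^{d+1}$.*

*Proof.* Place the origin in the domain. The operator $\operatorname{ad}\mathcal E$ multiplies a homogeneous field of degree $s$ by $s-1$, and it satisfies a polynomial equation on $\mathfrak g$. So the elements of $\mathfrak g$ are polynomial, and their homogeneous parts lie in $\mathfrak g$.

As a $\mathfrak{gl}_d$-module, the space of quadratic fields is the sum of two nonisomorphic irreducible modules: the fields $l(x)\mathcal E$ and the divergence-free fields. If $\mathfrak g$ contained the second, it would contain $Y=x_1^2\partial_1-2x_1x_2\partial_2$ and $x_1^2\partial_2$. But

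$$[Y,x_1^m\partial_2]=(m+2)x_1^{m+1}\partial_2,$$

which contradicts finite dimension. So every quadratic field in $\mathfrak g$ is a multiple of $\mathcal E$.

If $X\in\mathfrak g$ is homogeneous and cubic, each $[\partial_i,X]$ is then a multiple of $\mathcal E$. Euler's identity gives $X=f\mathcal E$ with $f$ quadratic. Now $[\partial_i,X]=(\partial_if)\mathcal E+f\partial_i$ forces $f=0$, since $d\ge2$. A nonzero field of higher degree would give a nonzero cubic one by differentiation. ∎
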